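\documentclass[11pt,reqno]{amsproc}

\title[Vorticity level sets and the inviscid limit]{Level sets of the vorticity and the inviscid limit of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\BB{{\mathbb B}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\FF{{\mathcal F}}
\def\ue{{\bar u}}
\def\eps{\varepsilon}
\def\one{{\bf 1}}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\blk}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
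\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{abstract}
We study the vanishing viscosity limit, in the energy norm, for the two-dimensional Navier-Stokes equations with no-slip boundary conditions. The one-sided Kato criterion of Constantin, Kukavica, and Vicol gives convergence when the vorticity obeys $\omega\geq -M/\nu$ in a thin layer, with $M$ arbitrarily small. We prove that this bound may fail by any amount, and on a set of any size, as long as that set consists on average of $o(1/\nu)$ intervals along lines parallel to the wall. The resulting condition is necessary and sufficient. In the half plane we also prove that the limit holds whenever the wall vorticity has $o(1/\nu)$ local extrema, with no assumption on the size of the vorticity, velocity, or pressure.
\end{abstract}

\maketitle

\section{Introduction}

Let $u=u^\nu$ and $\ue$ solve the incompressible Navier-Stokes and Euler equations
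\begin{align}
&\partial_t u-\nu\Delta u+u\cdot\nabla u+\nabla p=0, && \ddiv u=0, && u|_{\partial\HH}=0, \label{eq:NS}\\
&\partial_t\ue+\ue\cdot\nabla\ue+\nabla\bar p=0, && \ddiv\ue=0, && \ue_2|_{\partial\HH}=0, \label{eq:E}
\end{align}
in $\HH=\{x\in\RR^2\colon x_2>0\}$, on a fixed time interval $[0,T]$. Smooth bounded domains are treated in Section~\ref{sec:curved}. We write
\[
\omega=\partial_1u_2-\partial_2u_1,\qquad U=\ue_1|_{\partial\HH},\qquad D=\nu\int_0^T\|\nabla u\|_{L^2}^2\,dt .
\]

All quantities are dimensionless, and $0<\nu\leq1$. Throughout the paper $\ue\in L^\infty(0,T;H^s)$ for some $s>2$, so that $\nabla\ue$ is bounded, $\partial_t\ue\in L^\infty(0,T;H^1)$, and $U$ is bounded, continuous, and square integrable. The field $u$ is the Leray solution, and its datum obeys $u_0^\nu\to\ue_0$ in $L^2$. Recall that $u$ satisfies the energy equality, so that $D\leq C$, and that $u\in C^\infty((0,T];H^m)$ for every $m$. It is a long-standing problem to decide whether
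\begin{align}
\|u-\ue\|_{L^\infty(0,T;L^2)}\to0\quad\mbox{as}\quad\nu\to0. \label{eq:IL}
\end{align}
This is known for short times when the data are analytic near the wall \cite{SC98,Maekawa14,KVW20}; see \cite{CB26} for recent numerical evidence after separation. For general data one has criteria, among which we mention the following.
\begin{itemize}
\item[(a)] Kato \cite{Kato84} proved that \eqref{eq:IL} is equivalent to the vanishing of the dissipation in a layer of thickness $\OO(\nu)$. Refinements were given in \cite{TW97b,Wang01,Kelliher07,Kelliher23}.
\item[(b)] The limit \eqref{eq:IL} is equivalent to the weak convergence of $\nu\omega$ to $0$ on the wall \cite{BT13,Kelliher17}. Unconditional bounds on local averages of this quantity are due to Vasseur and Yang \cite{VY23}.
\item[(c)] It suffices that the pressure gradient remains bounded on the wall \cite{TW97a}, or that $u_1u_2$ is equicontinuous there \cite{CEIV17}.
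\item[(d)] Constantin, Kukavica, and Vicol \cite{CKV15} found a one-sided criterion. Let $u_0=\ue_0$, $U\geq0$, $t_*=\min\{t,1\}$, and $\int_0^TM_\nu\,dt\to0$. If for some $r\in[1,\infty]$
\begin{align}
\nu^{1-1/r}\Big\|\min\Big\{\omega+\frac{M_\nu(t)}{\nu},0\Big\}\Big\|_{L^r\left(x_2<\frac{\nu t_*}{C}\log\frac{C}{M_\nu t_*}\right)}\leq t_*^{1/r}M_\nu(t), \label{eq:CKV}
\end{align}
then \eqref{eq:IL} holds, with squared error $\OO(\nu+\int_0^TM_\nu\,dt)$. Bardos and Nguyen \cite{BN16} gave a version for compressible flows which uses a layer of thickness $\OO(\nu)$, and a formulation in terms of the product $U\omega$ appears in \cite{CEIV17}.
\end{itemize}

Each of these criteria restricts the size of the solution. This is true also of (d), since an attached layer below a stream with $U>0$ has $\omega<0$, and \eqref{eq:CKV} says that its skin friction is small. In this paper we show that the size of the negative vorticity need not be controlled at all. It is enough to control how often $\omega$ crosses the threshold as one moves along the wall, at a fixed time.

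The reason is that vorticity enters the fluid at a rate given by the tangential pressure gradient \cite{Lighthill63}, whose integral over an interval only sees the endpoints. If the wall pressure is bounded, this observation already gives a sharp rate.

\begin{theorem}\label{thm:rate}
Assume that $U\geq0$ and $U\in L^\infty(0,T;L^1(\RR))$. Let $M\geq0$, and assume that for every $m>M$ the set $\{x_1\colon\omega(x_1,0,t)<-m/\nu\}$ has at most $N(t)$ connected components. Let $P=\int_0^TN(t)\osc_{\partial\HH}p(t)\,dt$. Then
\begin{align}
\|u-\ue\|_{L^\infty(0,T;L^2)}^2+D\leq C\Big(\|u_0^\nu-\ue_0\|_{L^2}^2+M+\sqrt{\nu(1+P)}\Big), \label{eq:rate}
\end{align}
where $C$ depends only on $\ue$ and $T$.
\end{theorem}

\begin{remark}
For bounded $P$ the last term is Prandtl's rate $\sqrt\nu$. It cannot be improved if $U\not\equiv0$. Indeed, the trace inequality $\|U\|_{L^2}^2\leq2\|u-\ue\|_{L^2}\|\nabla(u-\ue)\|_{L^2}$ shows that the left side of \eqref{eq:rate} is at least $c\sqrt\nu$ for small $\nu$.
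\end{remark}

Our main result makes no assumption on the pressure or on $U$. Call a compact rectangle $Q=I\times J\subset\RR\times(0,T)$ \emph{admissible} if $U$ has no zero on it. For a constant $M>0$, let
\[
\Gamma_\nu=I\times(0,\nu)\times J,\qquad A_\nu=\Big\{(x_1,x_2,t)\in\Gamma_\nu\colon(\sgn U)\,\omega<-\frac M\nu\Big\}.
\]
Thus $A_\nu$ is the part of Kato's layer over $Q$ in which the one-sided bound fails. We say that \emph{condition $({\rm C}_M)$} holds if for every admissible $Q$ there are measurable sets $B_\nu\subset\Gamma_\nu$, whose sections $\{x_1\colon(x_1,x_2,t)\in B_\nu\}$ are unions of at most $N_\nu(x_2,t)$ intervals, such that
\begin{align}
\int_J\int_0^\nu N_\nu(x_2,t)\,dx_2\,dt&\to0, \label{eq:count}\\
\int_{A_\nu\triangle B_\nu}\Big|(\sgn U)\,\omega+\frac M\nu\Big|\,dx\,dt&\to0 \label{eq:error}
\end{align}
as $\nu\to0$. All counting functions in this paper are assumed measurable.

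\begin{theorem}\label{thm:layer}
The inviscid limit \eqref{eq:IL} holds if and only if $({\rm C}_M)$ holds for a sequence of positive numbers $M$ tending to zero. If $({\rm C}_M)$ holds for one value $M>0$, then
\begin{align}
\limsup_{\nu\to0}\|u-\ue\|_{L^\infty(0,T;L^2)}^2\leq CM\|U\|_{L^1(\RR\times(0,T))}, \label{eq:oneM}
\end{align}
where $C$ depends only on $\ue$ and $T$.
\end{theorem}

For the choice $B_\nu=A_\nu$ the condition \eqref{eq:error} is void, and all that is asked is that the sections of $A_\nu$ have $o(1/\nu)$ components on average. For instance, it suffices that the length of the level set $\{(\sgn U)\omega=-M/\nu\}$ inside the layer, integrated in time, tends to zero.

\begin{remark}
The opposite choice $B_\nu=\emptyset$ already covers the hypotheses in (d). Indeed, fix a small $\eps<M$. At the times $t\in J$ with $M_\nu(t)\leq\eps$, the layer in \eqref{eq:CKV} contains $\{x_2<\nu\}$, and by H\"older's inequality these times contribute at most $C\int_0^TM_\nu\,dt$ to \eqref{eq:error}. The other times contribute at most $C|\{M_\nu>\eps\}|^{1/2}D^{1/2}$, which also tends to zero.
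\end{remark}

The count may also be made on the wall itself.

\begin{theorem}\label{thm:wall}
Assume that the following holds for a sequence of positive numbers $M$ tending to zero, and for every admissible $Q=I\times J$. The set $\{x_1\in I\colon(\sgn U)\,\omega(x_1,0,t)<-M/\nu\}$ has at most $N_\nu(t)$ connected components, where
\begin{align}
\nu\int_JN_\nu(t)\,dt\to0\quad\mbox{as}\quad\nu\to0. \label{eq:count:wall}
\end{align}
Then \eqref{eq:IL} holds. In particular, \eqref{eq:IL} holds if \eqref{eq:count:wall} is satisfied by the number of local extrema of $\omega(\cdot,0,t)$ in $I$.
\end{theorem}

\begin{remark}\label{rem:critical}
The number $1/\nu$ is critical in the same sense as in Kato's criterion. At the end of Section~\ref{sec:layer} we show that, for every family of solutions and every $\eps>0$, there are sets $B_\nu$ for which the integral in \eqref{eq:count} is bounded and the one in \eqref{eq:error} is at most $\eps$. Hence a version of Theorem~\ref{thm:layer} which allowed the integral in \eqref{eq:count} to diverge, however slowly, would prove \eqref{eq:IL} unconditionally.
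\end{remark}

\begin{remark}
We do not know whether the endpoint condition $({\rm C}_0)$, which counts sign changes of $\omega$, is sufficient. This would show that the assumption $U\geq0$ in (d) can simply be deleted. Our proof uses $M>0$ in order to bound the area of $\{|\omega|>M/\nu\}$ by the dissipation. We also do not obtain a rate in $\nu$ without the information on the pressure used in Theorem~\ref{thm:rate}.
\end{remark}

The main new ingredient is Lemma~\ref{lem:pressure}. It states that, for any family of solutions with bounded energy, $\nu\partial_1p$ vanishes on the wall once it is averaged over lengths much larger than $\nu$ and over times of order $\nu$ only. This is what allows the sets $B_\nu$ to depend on time in an arbitrary way. Several other ideas are borrowed. The energy argument is that of \cite{Kato84,CKV15}. Rescaling to unit viscosity and sorting boundary cells by their dissipation is in the spirit of \cite{VY23}. The orthogonality of $\omega$ to harmonic functions is classical \cite{QV81}, and the formula in Section~\ref{sec:wall} is a variant of the one in \cite{Maekawa13}. Convex functions of the vorticity were used to measure its level sets in \cite{Constantin90}, and the logarithmic test function goes back to Moser \cite{Moser64}.

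Theorems~\ref{thm:rate}, \ref{thm:layer}, and~\ref{thm:wall} are proven in Sections~\ref{sec:rate}, \ref{sec:layer}, and~\ref{sec:wall}, respectively. Section~\ref{sec:curved} extends Theorem~\ref{thm:layer} to bounded domains.

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

Let $v=u-\ue$ and $\sigma=-\nu\omega$. For $t>0$ we have
\[
\frac12\frac{d}{dt}\|v\|_{L^2}^2+\nu\|\nabla u\|_{L^2}^2=-\int_\HH(v\cdot\nabla\ue)\cdot v+\nu\int_\HH\nabla u:\nabla\ue+\int_{\partial\HH}U\sigma,
\]
and thus, by Gr\"onwall's inequality,
\begin{align}
\|v\|_{L^\infty(0,T;L^2)}^2+D\leq C\Big(\|v(0)\|_{L^2}^2+\nu+\int_0^T\!\!\int_{\partial\HH}U\sigma_+\Big). \label{eq:energy:wall}
\end{align}
The function $\sigma$ obeys $\partial_t\sigma+u\cdot\nabla\sigma=\nu\Delta\sigma$, with $\partial_2\sigma=\partial_1p$ on $\partial\HH$, and $\int_0^T\|\sigma\|_{L^2}^2dt=\nu D$. For $a>\sqrt TM$ set
\[
m=\frac a{\sqrt t},\qquad\beta_m(r)=\int_1^2(r-\kappa m)_+\,d\kappa,\qquad G(t)=\frac1m\int_{\{m<\sigma<2m\}}|\nabla\sigma|^2.
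\]
Then $\beta_m\leq r^2/m$ and $|\partial_m\beta_m|\leq2r^2/m^2$. By assumption, $\beta_m'(\sigma)|_{\partial\HH}$ is an average of indicator functions of at most $N(t)$ bounded intervals. Therefore
\[
\frac d{dt}\int_\HH\beta_m(\sigma)+\nu G=-\nu\int_{\partial\HH}\beta_m'(\sigma)\,\partial_1p+\frac{dm}{dt}\int_\HH\partial_m\beta_m(\sigma)\leq\nu N\osc_{\partial\HH}p+\frac{\|\sigma\|_{L^2}^2}{a\sqrt t}.
\]
We multiply by $\sqrt t$ and integrate. Since $\liminf_{t\to0}t\|\sigma\|_{L^2}^2=0$, there is no contribution from $t=0$, and
\[
\int_0^T\sqrt t\,G\,dt\leq\sqrt TP+\frac{2D}a.
\]
Above each boundary point at which $\sigma\geq2m$, the function $\sigma$ passes through the whole interval $(m,2m)$. Hence
\[
m\,\big|\{\sigma|_{\partial\HH}\geq2m\}\big|\leq\int_{\{m<\sigma<2m\}}|\partial_2\sigma|\leq\frac{\|\sigma\|_{L^2}}m(mG)^{1/2}=a^{-1/2}\|\sigma\|_{L^2}(\sqrt t\,G)^{1/2},
\]
and the time integral of the left side is at most $C(\nu DP/a)^{1/2}+C\sqrt\nu D/a$. We sum these bounds over $a=2^ja_0$, $j\geq0$, where $a_0=\sqrt TM+K\sqrt{\nu(1+P)}$ and $K\geq1$. On the set where $\sigma<2a_0/\sqrt t$ we use $U\in L^\infty(0,T;L^1)$. This gives
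\[
\int_0^T\!\!\int_{\partial\HH}U\sigma_+\leq Ca_0+\frac CK(Da_0)^{1/2}+\frac CKD\leq Ca_0+\frac CKD.
\]
For $K$ large the last term is absorbed by the left side of \eqref{eq:energy:wall}, and \eqref{eq:rate} follows.

\section{Proof of Theorem~\ref{thm:layer}}\label{sec:layer}

We first show that under $({\rm C}_M)$ almost no vorticity diffuses across the level set $\{\omega=-M/\nu\}$. We then deduce that $A_\nu$ is negligible, since otherwise it would extend so far from the wall that the dissipation would be unbounded.

\subsection*{Rescaling}
Let $z=(x,y)\in\HH$ and $0<t<T/\nu$, and set
\[
w(z,t)=u(\nu z,\nu t),\qquad\sigma=\partial_yw_1-\partial_xw_2=-\nu\omega(\nu z,\nu t).
\]
Then $\partial_t\sigma+w\cdot\nabla\sigma=\Delta\sigma$. We write $Q_\nu=\nu^{-1}Q$, and we use the normalized integrals
\[
\lin{F}=\nu^2\iint F\,dx\,dt,\qquad\blk{F}=\nu^2\iiint F\,dx\,dy\,dt,
\]
so that $\lin{\one_{Q_\nu}}=|Q|$. The energy equality and Hardy's inequality give
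\begin{align}
\blk{|\nabla w|^2}+\blk{y^{-2}|w|^2}+\blk{y^{-1}|\sigma||w|}+\nu\blk{|w|^2}\leq C. \label{eq:apriori}
\end{align}
We denote by $\sigma_a$ the restriction of $\sigma$ to the line $y=a$, and similarly for the functions $f$, $b$, $e$ below. Let
\[
\Pi=\partial_y\sigma|_{y=0},\qquad\LL=\partial_t+w\cdot\nabla+\Delta.
\]
Note that $\Pi$ is the rescaled pressure gradient $\nu\partial_1p$ on the wall. For $\zeta$ with compact support in $\overline\HH\times(0,T/\nu)$, the vorticity equation yields
\begin{align}
\lin{\Pi\,\zeta|_{y=0}}-\lin{\sigma_0\,\partial_y\zeta|_{y=0}}=\blk{\sigma\LL\zeta}. \label{eq:Green}
\end{align}
We shall also use that $\sigma w=\ddiv{\mathsf T}(w)$, where ${\mathsf T}(w)$ is a matrix of quadratic forms in $w$. Explicitly,
\[
\sigma w_1=\tfrac12\partial_y(w_1^2-w_2^2)-\partial_x(w_1w_2),\qquad\sigma w_2=\tfrac12\partial_x(w_1^2-w_2^2)+\partial_y(w_1w_2).
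\]
We fix an even smooth function $\vartheta\colon\RR\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The symbols $o(1)$ and $\limsup$ refer to $\nu\to0$, with all other parameters fixed.

The core of the proof is the following statement, which does not involve the Euler flow.

\begin{proposition}\label{prop:key}
Let $M>0$, let $Q\subset\RR\times(0,T)$ be a compact rectangle, and set $f=(\sigma-M)_+$. Let $b=b_\nu(x,y,t)$ be measurable, with $b(\cdot,y,t)$ the indicator function of a union of at most $N(y,t)$ intervals, and set $e=\big(f-b(\sigma-M)\big)\one_{Q_\nu}\geq0$. If
\begin{align}
\nu^2\iint_{0<y<1}N\,dy\,dt\to0\qquad\mbox{and}\qquad\lim_{\delta\to0}\,\limsup\frac1\delta\blk{e\,\one_{\delta<y<2\delta}}=0, \label{eq:hyp}
\end{align}
then $\blk{f\,\one_{Q_\nu}\one_{y<1}}\to0$.
\end{proposition}

\subsection*{Estimate for the pressure gradient}
We need a compactness inequality on the half disk $\BB=\HH\cap\{|z|<1\}$.

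\begin{lemma}\label{lem:compact}
If $v\in H^1(\BB)$ is divergence free and vanishes on $\{y=0\}$, then $\int_\BB|v|^2\leq C\int_\BB y^{1/2}|\nabla v|^2$. Moreover, for every $\eps>0$,
\[
\int_\BB|v|^2\leq\eps\int_\BB y^{1/2}|\nabla v|^2+C_\eps\sup\Big\{\Big|\int_\BB\varphi\curl v\Big|^2\colon\varphi\in C_0^\infty(\BB),\ \|\varphi\|_{C^3}\leq1\Big\}.
\]
\end{lemma}

\begin{proof}
Since $y^{-5/6}$ is integrable, H\"older's inequality gives $\|\nabla v\|_{L^{5/4}}^2\leq C\int y^{1/2}|\nabla v|^2$. The first bound then follows from the Poincar\'e-Sobolev inequality. If the second one failed, there would be a sequence $v_n$ of unit $L^2$ norm, bounded in $W^{1,5/4}$, with $\curl v_n\to0$ in ${\mathcal D}'(\BB)$. Extend $v_n$ by zero to the disk. By Rellich's theorem a subsequence converges in $L^2$ to some $v\in W^{1,5/4}$ of unit $L^2$ norm. The divergence and the curl of $v$ vanish almost everywhere in the disk, so $v$ is harmonic. As $v=0$ in the lower half disk, this is a contradiction.
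\end{proof}

\begin{lemma}\label{lem:pressure}
Let $L=L_\nu\to\infty$ with $\nu L\to0$, and let $Q\subset\RR\times(0,T)$ be a compact rectangle. Assume that $g=g_\nu(x,t)$ is supported in $Q_\nu$ and that
\begin{align}
|\partial_x^jg|+|\partial_x^j\partial_tg|\leq C_jL^{-j},\qquad j\geq0. \label{eq:slow}
\end{align}
Then $\lin{\Pi g}\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a logarithmic cutoff.} For $Y\geq3$ choose a smooth $\phi(y)$ with values in $[0,1]$, equal to $1$ for $y\leq1$ and to $0$ for $y\geq Y$, such that $y|\phi'|+y^2|\phi''|\leq C/\log Y$. Take $\zeta=g\phi$ in \eqref{eq:Green} and use \eqref{eq:apriori}. The terms containing $\partial_xg$ or $\partial_x^2g$ are $\OO(Y/L)$, and those containing $\phi'$ or $\phi''$ are at most $C\sup|g|/\log Y$. Thus, for any $g$ as in the lemma,
\begin{align}
|\lin{\Pi g}|\leq\frac{C\sup|g|}{\log Y}+CY^{1/2}\lin{|\partial_tg|^2}^{1/2}+o(1), \label{eq:log}
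\end{align}
with $C$ independent of $g$ and $Y$. It remains to reduce matters to the case of small $\partial_tg$.

\emph{Step 2: good and bad cells.} Let $(x_\alpha,t_\alpha)$ be the points of $L{\mathbb Z}\times{\mathbb Z}$, and let $z_\alpha=(x_\alpha,0)$. Using a nonnegative partition of unity, write $g=\sum_\alpha g_\alpha$, where $g_\alpha$ obeys \eqref{eq:slow} and is supported in the cell $\{|x-x_\alpha|<L,\ |t-t_\alpha|<1\}$. The sum has at most $C/(\nu^2L)$ terms. Fix $S,\lambda\geq1$. For $R=2^jL$, $j\geq0$, let
\[
\BB_\alpha^R=z_\alpha+R\BB,\qquad d_\alpha(R)=R^{-3/2}\int_{|t-t_\alpha|<S+1}\int_{\BB_\alpha^R}y^{1/2}|\nabla w|^2,\qquad d_\alpha=\sum_Rd_\alpha(R).
\]
For a given $R$, a point $(z,t)$ belongs to at most $CSR/L$ of these domains of integration, and to none if $y\geq R$. Since $\sum_{R>y}(y/R)^{1/2}\leq C$, we get $\nu^2L\sum_\alpha d_\alpha\leq CS$. Call $\alpha$ good if $d_\alpha\leq\lambda$. Let $g^\sharp$ be the sum of the $g_\alpha$ over the good indices, and let $g^\flat=g-g^\sharp$. By Chebyshev's inequality,
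\begin{align}
\lin{|\partial_tg^\flat|^2}\leq CS/\lambda. \label{eq:bad}
\end{align}

\emph{Step 3: harmonic test functions.} Let $\Phi_\alpha(\cdot,t)$ be the Poisson extension of $g_\alpha(\cdot,t)$. Then
\begin{align}
|\nabla^j\Phi_\alpha|+|\nabla^j\partial_t\Phi_\alpha|\leq CL(L+|z-z_\alpha|)^{-1-j},\qquad0\leq j\leq3. \label{eq:Poisson}
\end{align}
We use $\Phi_\alpha$ in \eqref{eq:Green}, with a cutoff at infinity which is then removed. Since $w=0$ on the wall, the term with the time derivative becomes $\blk{w\cdot\nabla^\perp\partial_t\Phi_\alpha}$. It vanishes, because $\nabla^\perp\partial_t\Phi_\alpha$ is a square integrable gradient. Hence
\begin{align}
\lin{\Pi g_\alpha}=\lin{\sigma_0\,\partial_y\Phi_\alpha|_{y=0}}-\blk{{\mathsf T}(w):\nabla^2\Phi_\alpha}. \label{eq:harmonic}
\end{align}
Let $q=\sum_{\alpha\ {\rm good}}\partial_y\Phi_\alpha|_{y=0}$. By \eqref{eq:Poisson}, each of the functions $F=q,\partial_tq,\partial_xq,\partial_x^2q$ obeys $\sup|F|+\lin{|F|}\leq C/L$, and thus also $\lin{F^2}^{1/2}\leq C/L$. Taking $\zeta=y\vartheta(y)q$ in \eqref{eq:Green}, we find $|\lin{\sigma_0q}|\leq C/L$. The same argument applies to the time translates $g_\alpha(x,t-\tau)$, $0\leq\tau\leq S$.

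Let $w^\tau=w(\cdot,\cdot+\tau)$. We have
\[
|\nabla^2\Phi_\alpha|\leq CL\sum_RR^{-3}\one_{\BB_\alpha^R},\qquad|{\mathsf T}(w^\tau)-{\mathsf T}(w)|\leq C(|w^\tau|+|w|)|w^\tau-w|,
\]
while the first bound of Lemma~\ref{lem:compact} gives
\begin{align}
R^{-3}\int_{|t-t_\alpha|<S+1}\int_{\BB_\alpha^R}|w|^2\leq Cd_\alpha(R). \label{eq:Poincare}
\end{align}
Subtracting from \eqref{eq:harmonic} its translated version, and using the Cauchy-Schwarz inequality, we arrive at
\begin{align}
\big|\lin{\Pi\,(g^\sharp-g^\sharp(\cdot,\cdot-\tau))}\big|\leq\frac CL+C\lambda^{1/2}\max_{\alpha\ {\rm good}}\Big(\sum_RR^{-3}\int_{|t-t_\alpha|<1}\int_{\BB_\alpha^R}|w^\tau-w|^2\Big)^{1/2}. \label{eq:shift}
\end{align}

\emph{Step 4: large scales evolve slowly.} Let $\alpha$ be good, let $\varphi$ be as in Lemma~\ref{lem:compact}, and set $\varphi_R=\varphi((z-z_\alpha)/R)$. By the vorticity equation,
\[
\Big|\frac d{dt}\int\sigma\varphi_R\Big|\leq C\int_{\BB_\alpha^R}\Big(\frac{|w|^2}{R^2}+\frac{|w|}{R^3}\Big)\leq\frac C{R^2}\Big(1+\int_{\BB_\alpha^R}|w|^2\Big).
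\]
In view of \eqref{eq:Poincare}, this gives $|\int\varphi_R\curl(w^\tau-w)|\leq C(R\lambda+S)$ for $|t-t_\alpha|<1$. The second bound of Lemma~\ref{lem:compact}, rescaled to $\BB_\alpha^R$, now yields
\[
R^{-3}\int_{|t-t_\alpha|<1}\int_{\BB_\alpha^R}|w^\tau-w|^2\leq4\eps\,d_\alpha(R)+C_\eps R^{-3}(R\lambda+S)^2.
\]
The sum over $R$ is at most $4\eps\lambda+C_\eps(\lambda+S)^2/L$. Since $L\to\infty$ and $\eps$ is arbitrary, the left side of \eqref{eq:shift} tends to zero, uniformly for $\tau\in[0,S]$.

\emph{Step 5: averaging in time.} By Step 4 we may replace $g^\sharp$, up to an error $o(1)$, by $S^{-1}\int_0^Sg^\sharp(\cdot,\cdot-\tau)\,d\tau$. The time derivative of this function is bounded by $C/S$. We apply \eqref{eq:log}, on a slightly larger rectangle, to this function and to $g^\flat$. With \eqref{eq:bad} we obtain
\[
\limsup|\lin{\Pi g}|\leq\frac C{\log Y}+CY^{1/2}\Big(\frac1S+\frac{S^{1/2}}{\lambda^{1/2}}\Big).
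\]
It remains to send $\lambda\to\infty$, then $S\to\infty$, and then $Y\to\infty$.
\end{proof}

\subsection*{Estimate for the flux through the level set}
We now begin the proof of Proposition~\ref{prop:key}. Constants may depend on $M$ and $Q$. Let $\chi=\chi_0(\nu x,\nu t)\vartheta(\nu y)$, where $\chi_0$ is smooth, has values in $[0,1]$, and is supported in $Q$. Since $M>0$, \eqref{eq:apriori} implies
\begin{align}
\blk{\one_{\sigma>M}}+\blk f\leq C,\qquad\blk{(f+\one_{\sigma>M})|\LL\chi|}\leq C\sqrt\nu. \label{eq:area}
\end{align}
If $\beta\in C^{1,1}$ and $\zeta$ is a test function which vanishes near the wall, then
\begin{align}
\blk{\zeta\beta''(\sigma)|\nabla\sigma|^2}=\blk{\beta(\sigma)\LL\zeta}. \label{eq:convex}
\end{align}
Approximating $(r-M)_+$ by convex functions, we see that
\[
\FF(\eta)=\blk{f\,\LL(\chi\eta)}
\]
is a positive linear functional of the Lipschitz function $\eta=\eta(y)$, assumed to vanish near $y=0$. It measures the diffusive flux across $\{\sigma=M\}$. We claim that
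\begin{align}
\FF(\eta)\to0\quad\mbox{for every fixed such $\eta$ with $0\leq\eta\leq1$.} \label{eq:flux}
\end{align}

Fix $n$ so large that $\eta=0$ on $[0,2^{-n}]$, and fix $\delta<4^{-n-1}$. We select two heights, both depending on $\nu$. Since $\sum_{h\in2^{\mathbb Z}}\min\{y/h,h/y\}\leq4$, by \eqref{eq:apriori} there is a dyadic number $h\in[4^{-n},2^{-n}]$ with
\begin{align}
\frac1h\blk{|\sigma||w|\min\{1,h^2/y^2\}}\leq\frac Cn. \label{eq:h}
\end{align}
By Chebyshev's inequality there is $a\in(\delta,2\delta)$ at which each of the quantities
\[
\lin{e_a},\qquad\lin{\sigma_a^2},\qquad\kappa_\nu=\nu^2\int N(a,t)\,dt
\]
is at most four times its mean over $(\delta,2\delta)$. In particular $\lin{\sigma_a^2}\leq C/\delta$ and $\kappa_\nu\to0$. Let $\tilde b$ be the convolution of $b_a$ in $x$ with a standard nonnegative mollifier at scale $L=(\kappa_\nu+\nu)^{-1/2}$, and let $g=\chi_0(\nu x,\nu t)\tilde b$. Then
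\begin{align}
0\leq\tilde b\leq1,\qquad\lin{|b_a-\tilde b|^2}\leq CL\kappa_\nu\to0,\qquad|\partial_x^jg|\leq C_jL^{-j}. \label{eq:btilde}
\end{align}
No regularity of $g$ in time is available.

Let $\eta_*$ be the continuous function which is $0$ on $[0,a]$, linear on $[a,h]$, and $1$ on $[h,\infty)$. Then $\eta\leq\eta_*$, and by \eqref{eq:area}
\[
\FF(\eta)\leq\FF(\eta_*)=\frac{\lin{\chi(f_a-f_h)}+\blk{\chi fw_2\one_{a<y<h}}}{h-a}+o(1).
\]
On $Q_\nu$ we have $f_a=b_a(\sigma_a-M)+e_a$ and $f_h\geq\tilde b(\sigma_h-M)$. Using \eqref{eq:h}, \eqref{eq:btilde}, and $h-a\geq h/2$, we get
\begin{align}
\FF(\eta)\leq\frac2h\big|\lin{g(\sigma_a-\sigma_h)}\big|+\frac2h\lin{e_a}+\frac Cn+o(1). \label{eq:linear}
\end{align}

The first term on the right is linear in $\sigma$, and we estimate it by duality. Let $E(y,t)=(4\pi t)^{-1/2}e^{-y^2/4t}\one_{t>0}$ and $K(y,t)=E(y,t)\vartheta(y)\vartheta(t)$. Then $(\partial_t-\partial_y^2)K$ is the sum of the Dirac mass at the origin and a function ${\mathcal R}\in C_0^\infty(\RR^2)$, and
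\begin{align}
\int\big(|K|+|\partial_yK|+y^2|\partial_y^3K|+|y||\partial_tK|\big)\,dt\leq C,\qquad y\neq0. \label{eq:K}
\end{align}
For $c\in\{a,h\}$ define
\[
\zeta^c(x,y,t)=\int\big(K(y-c,\tau)+K(y+c,\tau)\big)\,g(x,t+\tau)\,d\tau,
\]
and define $r^c$ in the same way with ${\mathcal R}$ in place of $K$. These functions vanish for $y>3$. We have $\partial_y\zeta^c=0$ on the wall, and $(\partial_t+\partial_y^2)\zeta^c+r^c$ equals $-g$ times the Dirac mass at $y=c$. Thus \eqref{eq:Green} gives
\begin{align}
\lin{g\sigma_c}=-\lin{\Pi\,\zeta^c|_{y=0}}+\blk{\sigma(w\cdot\nabla\zeta^c+\partial_x^2\zeta^c-r^c)}. \label{eq:dual}
\end{align}
This identity is first obtained for $g$ smooth in time, and it extends to our $g$ by mollification and \eqref{eq:K}.

Since $c\geq\delta$, the bounds \eqref{eq:btilde} and \eqref{eq:K} show that $\zeta^c|_{y=0}$ obeys \eqref{eq:slow}. By Lemma~\ref{lem:pressure}, on a slightly larger rectangle, the first term on the right of \eqref{eq:dual} is $o(1)$. The terms with $\partial_x\zeta^c$ and $\partial_x^2\zeta^c$ are $\OO(1/L)$. The kernels of $\zeta^c$ and $r^c$ are even in $c$, so Taylor's formula and \eqref{eq:K} give
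\[
|\partial_y(\zeta^a-\zeta^h)|\leq C\min\{1,h^2/y^2\},\qquad|r^a-r^h|\leq Ch^2.
\]
We subtract the two identities \eqref{eq:dual} and use \eqref{eq:h}, to find $|\lin{g(\sigma_a-\sigma_h)}|\leq Ch/n+Ch^2+o(1)$. Then \eqref{eq:linear} becomes
\[
\limsup\FF(\eta)\leq\frac Cn+C4^n\limsup\frac1\delta\blk{e\,\one_{\delta<y<2\delta}},
\]
with $C$ independent of $n$ and $\delta$. Sending $\delta\to0$ and then $n\to\infty$ proves \eqref{eq:flux}.

\subsection*{Estimate for the set above the threshold}
Fix $y_0\in(0,1)$ and a smooth $\eta$ as in \eqref{eq:flux}, with $\eta=1$ on $[y_0,\infty)$. For small $\eps>0$ let
\[
\Psi(r)=\int_0^r\Big(\frac1{\rho+\eps}-\frac1{1+\eps}\Big)_+d\rho,\qquad\ell=\log(1+1/\eps).
\]
Then $0\leq\Psi(f)\leq\ell\,\one_{\sigma>M}$. The function $\beta(\sigma)=\Psi'(0)f-\Psi(f)$ is $C^{1,1}$ in $\sigma$, and
\[
\beta''(\sigma)|\nabla\sigma|^2=\frac{|\nabla\sigma|^2}{(f+\eps)^2}\one_{0<f<1}\geq|\nabla\Psi(f)|^2.
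\]
From \eqref{eq:convex}, \eqref{eq:flux}, \eqref{eq:area}, and \eqref{eq:apriori} we deduce
\[
\blk{\chi\eta|\nabla\Psi(f)|^2}\leq\Psi'(0)\FF(\eta)+\ell\,\blk{\one_{\sigma>M}|\LL(\chi\eta)|}\leq o(1)+C\ell,
\]
where $C$ depends on $\eta$ but not on $\eps$. Also $\blk{\Psi(f)^2}\leq C\ell^2$, by \eqref{eq:area}. For $y_0<y<1\leq Y$ we have, on each vertical line,
\[
\Psi(f(y))^2\leq\frac2Y\int_1^{1+Y}\Psi(f)^2\,dy'+4Y\int_{y_0}^{1+Y}|\partial_y\Psi(f)|^2\,dy'.
\]
The choice $Y=\ell^{1/2}$ gives $\limsup\blk{\chi\Psi(f)^2\one_{y_0<y<1}}\leq C\ell^{3/2}$. For any fixed $\gamma\in(0,1)$ we have $\Psi(\gamma)/\ell\to1$ as $\eps\to0$. Therefore
\[
\blk{\chi\one_{f\geq\gamma}\one_{y_0<y<1}}\to0.
\]
Since $\blk{f^2}\leq C$, and since $\gamma$, $y_0$, and $\chi_0$ are arbitrary, the Cauchy-Schwarz inequality completes the proof of Proposition~\ref{prop:key}.

\subsection*{The boundary layer corrector}
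We return to the original variables. For $h\in(0,1)$ let $\rho_h(y)=h^{-1}\rho(y/h)$, where $\rho\in C_0^\infty(1/2,1)$ is nonnegative and has unit mass. Define $\theta$ and $\varrho$ by
\[
y\theta(y)=\vartheta(y)\int_0^y\int_r^\infty\rho_h(r')\,dr'\,dr,\qquad\varrho=(y\theta)''=-\rho_h+c_h\vartheta'',
\]
where $0<c_h\leq h$. Then $\theta=1$ near $0$, and $y^2|\varrho|\leq Ch$. With $\bar\psi=\int_0^{x_2}\ue_1\,dx_2'$, set
\[
\phi=(\partial_2,-\partial_1)\big(\bar\psi\,\theta(x_2/\nu)\big).
\]
This field is divergence free, is supported in $\{x_2\leq2\nu\}$, and equals $\ue$ near the wall. The regularity of $\ue$ gives $\|\phi\|_{L^2}+\|\partial_t\phi\|_{L^2}\leq C_h\sqrt\nu$. Moreover, by Taylor's formula for $\bar\psi$, the function $\partial_2\phi_1-\nu^{-1}U\varrho(x_2/\nu)$ and the other entries of $\nabla\phi$ are bounded by $C_h$ in $L^2\cap L^\infty$.

Let $v=u-\ue$. Testing \eqref{eq:NS} with $\ue-\phi$ and using the energy equalities for $u$ and $\ue$, we obtain
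\begin{align*}
\Big[\frac12\|v\|_{L^2}^2+\int_\HH u\cdot\phi\Big]_0^t+\nu\int_0^t\|\nabla u\|_{L^2}^2
&=\int_0^t\!\!\int_\HH\Big(u\cdot\partial_t\phi-(v\cdot\nabla\ue)\cdot v\Big)\\
&\qquad+\int_0^t\!\!\int_\HH\Big((u\cdot\nabla\phi)\cdot u+\nu\,\omega\curl(\ue-\phi)\Big).
\end{align*}
By Hardy's inequality, the term $(u\cdot\nabla\phi)\cdot u$ contributes at most $Ch+C_h\nu$. Up to $C_h\sqrt\nu$, the last term is the integral of $\omega U\varrho(x_2/\nu)$, in which $c_h\vartheta''$ contributes at most $Ch$. With $U$ rescaled in the same way as $u$, Gr\"onwall's inequality gives
\begin{align}
\limsup\|v\|_{L^\infty(0,T;L^2)}^2\leq Ch+C\limsup\blk{(U\sigma)_+\rho_h}, \label{eq:Kato}
\end{align}
where $C$ depends only on $\ue$ and $T$.

\subsection*{Conclusion of the proof}
Assume $({\rm C}_M)$, and let $Q$ be admissible. If $U>0$ on $Q$, let $b$ be the indicator function of $\nu^{-1}B_\nu$. The integral in \eqref{eq:error} equals $\blk{e\,\one_{y<1}}$, and \eqref{eq:count} is the first condition in \eqref{eq:hyp}. So Proposition~\ref{prop:key} applies. The case $U<0$ reduces to this one by the reflection $x_1\mapsto-x_1$, which changes the signs of $U$ and $\omega$. In both cases,
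\begin{align}
\blk{\big((\sgn U)\sigma-M\big)_+\one_{Q_\nu}\one_{y<1}}\to0. \label{eq:below}
\end{align}
If $W$ is a finite union of admissible rectangles, then \eqref{eq:Kato} and \eqref{eq:below} imply
\[
\limsup\|v\|_{L^\infty(0,T;L^2)}^2\leq Ch+CM\|U\|_{L^1(W)}+Ch^{-1/2}\|U\|_{L^2(W^c)}.
\]
Letting $W$ exhaust $\{U\neq0\}$ and then $h\to0$, we get \eqref{eq:oneM}. If $M$ can be taken arbitrarily small, we first send $M\to0$ and obtain \eqref{eq:IL}.

Conversely, \eqref{eq:IL} and the energy equalities give $D\to0$. For $B_\nu=\emptyset$ the integral in \eqref{eq:error} is at most $(|Q|D)^{1/2}$, so that $({\rm C}_M)$ holds for all $M>0$. This proves Theorem~\ref{thm:layer}.

To verify Remark~\ref{rem:critical} we may assume $U>0$ on $Q$. Apply \eqref{eq:convex} with $\beta''=\one_{(M,M+\eps)}$, $\beta=0$ on $(-\infty,M]$, and $\zeta=\chi\eta$, where now the cutoffs equal $1$ on $\Sigma=\{(x,t)\in Q_\nu,\ \eps<y<1\}$. This gives $\blk{|\partial_x\sigma|\one_{M<\sigma<M+\eps}\one_\Sigma}\leq C_\eps$. By the coarea formula in $x$, there is $M'\in(M,M+\eps)$ such that for $\nu^{-1}B_\nu=\Sigma\cap\{\sigma>M'\}$ the integral in \eqref{eq:count} is at most $C_\eps$. The integral in \eqref{eq:error} is then at most $C\eps+\blk{f\one_{Q_\nu}\one_{y<\eps}}\leq C\sqrt\eps$.

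\section{Proof of Theorem~\ref{thm:wall}}\label{sec:wall}

We keep the notation of Section~\ref{sec:layer}. It suffices to prove that, for every compact rectangle $Q=I\times J\subset\RR\times(0,T)$,
\begin{align}
\frac1\delta\blk{|\sigma-\sigma_0|\one_{Q_\nu}\one_{\delta<y<2\delta}}\leq C\delta^{1/4},\qquad0<\delta<1, \label{eq:trace}
\end{align}
uniformly in $\nu$. Indeed, for $b=\one_{\sigma_0>M}\one_{Q_\nu}$ we have $e\leq|\sigma-\sigma_0|\one_{Q_\nu}$. If $U>0$ on $Q$, then \eqref{eq:count:wall} and \eqref{eq:trace} give \eqref{eq:hyp}. Hence \eqref{eq:below} holds, after a reflection when $U<0$, and \eqref{eq:IL} follows as before.

Let $\chi_1\in C_0^\infty(0,T/\nu)$ equal $1$ on $\nu^{-1}J$, with $|\chi_1|+|\chi_1'|\leq C$. For $\lambda\geq1$ we have
\[
(\partial_t+\lambda^2-\Delta)(\chi_1\sigma)=F-\ddiv G,\qquad F=(\lambda^2\chi_1+\chi_1')\sigma,\qquad G=\chi_1\sigma w.
\]
Take the Fourier transform in $(x,t)$, with dual variables $(\xi,\tau)$, and let $\mu=(\lambda^2+\xi^2+i\tau)^{1/2}$. Then ${\rm Re}\,\mu\geq\max\{\lambda,|\xi|,|\mu|/\sqrt2\}$. Since $w$ is divergence free and vanishes on the wall, the transforms of $\chi_1\sigma$ and of $F$ are orthogonal to $e^{-|\xi|y}$ in $L^2(0,\infty)$. This determines the boundary value of $\chi_1\sigma$. Solving the differential equation in $y$, we find $\chi_1\sigma={\mathcal S}F-{\mathcal S}\ddiv G$, where
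\begin{align}
\widehat{{\mathcal S}H}(a)=\int_0^\infty\Big(\frac{e^{-\mu|a-y|}-e^{-\mu(a+y)}}{2\mu}-e^{-\mu a}Z(y)\Big)\hat H(y)\,dy \label{eq:S}
\end{align}
and
\[
Z(y)=\frac{e^{-|\xi|y}-e^{-\mu y}}{\mu-|\xi|}=\int_0^ye^{-|\xi|(y-r)}e^{-\mu r}\,dr.
\]

\subsection*{Estimate for ${\mathcal S}F$}
We have $|\int Z\hat F\,dy|\leq C|\mu|^{-3/2}\|\hat F\|_{L^2_y}$. For $|\xi|\leq|\mu|/2$ this follows from the first formula for $Z$ and the orthogonality, and otherwise it follows from $|Z|\leq ye^{-|\xi|y}$. Also $\|\partial_ae^{-\mu a}\|_{L^2_a}\leq|\mu|^{1/2}$. The first part of \eqref{eq:S} solves a Dirichlet problem, and by the energy estimate its derivative has $L^2$ norm at most $\lambda^{-1}\|\hat F\|_{L^2_y}$. By Plancherel's theorem,
\[
\blk{|\partial_y{\mathcal S}F|^2}\leq C\lambda^{-2}\blk{F^2}\leq C\lambda^2.
\]
Thus ${\mathcal S}F$ contributes at most $C\lambda\sqrt\delta$ to the left side of \eqref{eq:trace}.

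\subsection*{Estimate for ${\mathcal S}\ddiv G$}
The kernel in \eqref{eq:S} vanishes at $y=0$, so we may move the derivatives onto it. Denote by $\|m\|_*$ the total mass of the absolute value of the inverse Fourier transform of $m(\xi,\tau)$. The multiplier $e^{-|\xi|r}$ corresponds to the Poisson kernel, and $e^{-\mu r}$ corresponds to $rt^{-1}E(r,t)E(x,t)e^{-\lambda^2t}$. Therefore, with $\Xi$ standing for either $\xi$ or $|\xi|$,
\[
\|e^{-|\xi|r}\|_*=1,\qquad\|\Xi e^{-|\xi|r}\|_*\leq\frac Cr,\qquad\|e^{-\mu r}\|_*=e^{-\lambda r},\qquad\|\Xi e^{-\mu r}\|_*\leq\frac Cre^{-\lambda r/2}.
\]
Splitting the integral which defines $Z$ at $r=y/2$, and using $Z'=e^{-\mu y}-|\xi|Z$, we obtain
\[
\|\xi Z(y)\|_*+\|Z'(y)\|_*\leq\frac C{\lambda y}.
\]
The first part of the kernel corresponds to $e^{-\lambda^2t}E(x,t)\big(E(a-y,t)-E(a+y,t)\big)$, and it is absent for $a=0$. The $L^1_{x,t}$ norms of its $y$ and $x$ derivatives are at most
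\[
e^{-\lambda|a-y|}\leq\frac{a+\lambda^{-1}}y\qquad\mbox{and}\qquad C\int_0^\infty\frac{E(a-y,t)-E(a+y,t)}{\sqrt t}\,dt\leq C\log\frac{a+y}{|a-y|},
\]
respectively. The mean of the logarithm over $a\in(\delta,2\delta)$ is at most $C\delta/y$. Since $\blk{|G|/y}\leq C$ by \eqref{eq:apriori}, Young's inequality shows that ${\mathcal S}\ddiv G$ contributes at most $C(\delta+\lambda^{-1})$. The choice $\lambda=\delta^{-1/4}$ gives \eqref{eq:trace}.

\section{Curved domains}\label{sec:curved}

Let $\Omega\subset\RR^2$ be a bounded domain with $C^\infty$ boundary, not necessarily simply connected. Near each boundary component, let $x_2$ be the distance to $\partial\Omega$, and let $x_1$ be the arclength parameter of the nearest boundary point, oriented so that $\Omega$ lies on the left. Let $U$ be the corresponding tangential component of $\ue$ on $\partial\Omega$. We define $({\rm C}_M)$ in these coordinates.

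\begin{theorem}\label{thm:curved}
Theorem~\ref{thm:layer} holds in $\Omega$, with the boundary conditions $u=0$ and $\ue\cdot n=0$ on $\partial\Omega$, and with $\partial\Omega$ in place of $\RR$ in \eqref{eq:oneM}.
\end{theorem}

\begin{proof}
We repeat the argument of Section~\ref{sec:layer} in $\nu^{-1}\Omega$, with $(x,y)=(x_1,x_2)/\nu$. Bulk integrals are taken with respect to area, and integrals over a curve $\{y=a\}$ with respect to its arclength. The bounds \eqref{eq:apriori} and the identities \eqref{eq:Green}, \eqref{eq:convex}, and $\sigma w=\ddiv{\mathsf T}(w)$ do not depend on the geometry. The cutoff $\chi$ is taken with support in a fixed collar of the boundary component, and reflections are applied to $\Omega$ as well. Four points require attention.

First, for bounded $y$ the elements of area and length are $1+\OO(\nu)$ times the flat ones, and
\[
\Delta\zeta=\partial_y^2\zeta+\partial_x^2\zeta+\OO(\nu)\big(|\nabla\zeta|+|\partial_x^2\zeta|\big).
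\]
This adds only $o(1)$ to \eqref{eq:log}, to the bound on $\lin{\sigma_0q}$, and to \eqref{eq:linear} and \eqref{eq:dual}.

Second, we need the functions $\Phi_\alpha$. The Poisson kernel of a smooth bounded planar domain is at most $C/|z-z'|$, and this bound is invariant under dilations. Together with the maximum principle and the Schauder estimates on balls of radius $c(L+|z-z_\alpha|)$, it shows that the harmonic extension of $g_\alpha$ obeys \eqref{eq:Poisson}. Let $H_i$ be the harmonic measures of the inner boundary components of $\nu^{-1}\Omega$, so that $|\nabla^jH_i|\leq C\nu^j$. By Green's identity, the flux of the extension through each inner component is $\OO(\nu L)$, as is its time derivative. The matrix of the fluxes of the $H_i$ is invertible and independent of $\nu$. We may thus subtract a combination of the $H_i$, with coefficients $\OO(\nu L)$, to obtain a harmonic function $\Phi_\alpha$ with zero flux through every component. It still obeys \eqref{eq:Poisson}, and $\nabla^\perp\Phi_\alpha$ is a gradient. The boundary values have changed only by a constant on each component. Since $\Pi$ is the tangential derivative of the pressure, \eqref{eq:harmonic} remains valid.

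Third, in Steps 2--4 of Lemma~\ref{lem:pressure} we let $\BB_\alpha^R=\nu^{-1}\Omega\cap\{|z-z_\alpha|<R\}$, and we use only the radii $R\leq r_0/\nu$, with $r_0$ small and fixed. Outside the largest of these sets $|\nabla^2\Phi_\alpha|\leq CL\nu^3$. As $\|w(t)\|_{L^2}^2\leq C\nu^{-2}$, this region adds $\OO(\nu)$ to \eqref{eq:shift}. After a dilation and a rigid motion, each $\BB_\alpha^R$ is the part of the unit disk above a graph of small $C^2$ norm. Lemma~\ref{lem:compact} holds uniformly for such sets, by the same proof, in which one also passes to a subsequence along which the graphs converge in $C^1$.

Lastly, in the collar of each boundary component $\ue$ has a stream function $\bar\psi$ which vanishes on that component, and we define $\phi$ from $\bar\psi\,\theta(x_2/\nu)$ as before. Since
\[
\nabla^2\big(\bar\psi\,\theta(x_2/\nu)\big)=\nu^{-1}U\varrho(x_2/\nu)\,\nabla x_2\otimes\nabla x_2+\OO(1)
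\]
for fixed $h$, the proof of \eqref{eq:Kato} and the conclusion are unchanged.
\end{proof}

\end{document}
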